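\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
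\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hl}{\hat\lambda}
\newcommand{\hs}{\hat\sigma}

\title{Exact Global Convergence at Finite Temperature\\
for CBO with the Heaviside Switch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that consensus-based optimization converges exponentially to the
exact global minimizer of a nonconvex objective at a fixed, finite inverse
temperature $\alpha$, provided that the Heaviside switch of the original
model is kept and is not mollified. For the mean-field equation in dimension
at least two, this holds from non-Dirac initial laws that need not charge a
neighborhood of the minimizer. The minimizer is assumed nondegenerate and
$\alpha$ must exceed a threshold. The noise condition and the rate do not
depend on $\alpha$. With high probability, the particle algorithm also
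converges exponentially to the exact minimizer, with the number of particles,
the step size and $\alpha$ all fixed. The proof combines a Lyapunov functional
valid at every temperature with the fact that the switch makes a concentrated
swarm expand on any slope. Examples show that the mean-field result fails
without the switch and in dimension one.
\end{abstract}

\tableofcontents

\section{Introduction, main results and assumptions}

Let $d\geq1$, $\lambda,\sigma>0$ and $\alpha\geq0$, and let
$f:\R^d\to\R$ be the function to be minimized. This paper concerns the
long-time behavior of the consensus-based optimization (CBO) equation
\begin{equation}\label{eq:cbo}
\begin{gathered}
\partial_t\rho=\lambda\divv_v\Big((v-m(t))\,H\big(f(v)-f(m(t))\big)\rho\Big)
 +\frac{\sigma^2}{2}\Delta_v\big(|v-m(t)|^2\rho\big),\\
m(t)=\mathfrak m(\rho_t),\qquad
\mathfrak m(\mu)=\frac{\int vw\dd\mu}{\int w\dd\mu},\qquad w=e^{-\alpha f},
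\end{gathered}
\end{equation}
and of the corresponding algorithm with $N$ particles and step size $\Delta t$,
\begin{equation}\label{eq:alg}
X^i_{k+1}=X^i_k-\lambda\Delta t\,H\big(f(X^i_k)-f(m_k)\big)(X^i_k-m_k)
 +\sigma\sqrt{\Delta t}\,|X^i_k-m_k|\,\xi^i_k .
\end{equation}
In \eqref{eq:alg}, $m_k=\mathfrak m(N^{-1}\sum_i\delta_{X^i_k})$ and the
$\xi^i_k$ are independent standard Gaussian vectors. The Heaviside function
$H=\one_{[0,\infty)}$ switches off the attraction for particles that are
already better than the consensus point.

The model is due to Pinnau, Totzeck, Tse and Martin \cite{PTTM}, who wrote it
with a mollified switch $H^\varepsilon$ and asked for consensus at or near
the global minimizer $v^*$. Their analysis, and that of
Carrillo--Choi--Totzeck--Tse \cite{CCTT}, takes $H\equiv1$. Simulations
suggested that little is lost in this way \cite{Totzeck}, and most later work
omits the switch.

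To our knowledge, all convergence theorems for these dynamics leave an error
at finite $\alpha$. One prescribes an accuracy and then chooses $\alpha$, and
for the algorithm also $N$ and $\Delta t$, in terms of that accuracy
\cite{FKR,BRV}. The reason is structural. Every Dirac mass is stationary, and
a swarm that is small enough sees an almost constant weight $w$. When
$H\equiv1$, such a swarm no longer notices $f$ and collapses close to where it
stands. The full-support theorems of Fornasier--Sun \cite{FS} and Sun
\cite{Sun} remove the need for initial mass near $v^*$, but the resulting
guarantee still requires a restart with an accuracy-dependent $\alpha$.

Our first aim is to show that the switch removes this error. The comparison
of $f(v)$ with $f(m)$ remains informative at arbitrarily small scales, and it
carries the solution all the way to $v^*$. In the statement, $\kappa\geq1$
is a condition number of $f$ at $v^*$, specified in
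Assumption~\ref{ass:main}. For the Rastrigin and Ackley functions it can be
taken arbitrarily close to $1$.

\begin{theorem}[Exact global convergence at finite temperature]\label{thm:main}
Let $d\geq2$, let Assumption~\ref{ass:main} hold, and suppose that
\begin{equation}\label{eq:noise}
\lambda>2\kappa^{3/2}d\sigma^2 .
\end{equation}
There are $\alpha_0\geq0$ and $C,c>0$ with the following property. For every
$\alpha\geq\alpha_0$, equation \eqref{eq:cbo} has a global solution with
initial law $\rho_0$ in the sense of Definition~\ref{def:solution}, and every
such solution satisfies
\begin{equation}\label{eq:main}
|m(t)-v^*|+W_2(\rho_t,\delta_{v^*})\leq Ce^{-ct}\qquad(t\geq0).
\end{equation}
The rate $c$ depends only on $d,\lambda,\sigma,\kappa$, and $C$ does not
depend on $\alpha$. If $g_0=\infty$ in Assumption~\ref{ass:main}, in
particular if $f\in C^2$ is strongly convex with bounded Hessian, one can take
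$\alpha_0=0$.
\end{theorem}

The theorem has a consequence for the mollified model of \cite{PTTM}: its
error can be removed by sharpening the switch, without raising $\alpha$. Let
$H^\varepsilon(x)=H^1(x/\varepsilon)$, where $H^1$ is continuous and
nondecreasing, with limits $0$ and $1$ and with $H^1(0)=1/2$.

\begin{corollary}[The mollified switch]\label{cor:smooth}
In the setting of Theorem~\ref{thm:main}, fix $\alpha\geq\alpha_0$ and let
$\rho^\varepsilon$ be global solutions with $H^\varepsilon$ in place of $H$.
Then
\[
\lim_{\varepsilon\downarrow0}\ \limsup_{t\to\infty}
W_2(\rho^\varepsilon_t,\delta_{v^*})=0 .
\]
\end{corollary}

Our second aim is the analogous statement for the algorithm. Let $\mathcal C$
denote the event of exponential convergence,
\[
\limsup_{k\to\infty}\frac1k\log\max_i|X^i_k-v^*|<0 .
\]

\begin{theorem}[Exact convergence with fixed parameters]\label{thm:alg}
Let $d\geq1$ and $\lambda,\sigma,\Delta t>0$. There is an $N_0$, depending
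only on these four numbers, for which the following assertions hold.
\begin{enumerate}
\item \emph{No premature convergence.} Let $f\in C^1(\R^d)$, $\alpha\geq0$ and
$N\geq N_0$, and suppose that the initial positions are not all equal. The
probability that the particles converge to a common limit $x$ with
$\nabla f(x)\neq0$ is zero.
\item \emph{Global convergence.} Let Assumption~\ref{ass:main} hold, let
$\lambda>2\kappa(d\sigma^2+\lambda^2\Delta t)$, and let the $X_0^i$ be
independent with law $\rho_0$. For each $p\in(0,1)$ there are $N_1,\alpha_1$
such that $\PP(\mathcal C)\geq p$ for all $N\geq N_1$ and all
$\alpha\geq\alpha_1$. If $g_0=\infty$, then $\PP(\mathcal C)=1$ for all
$N\geq N_0$, all $\alpha\geq0$, and all initial positions that are not all
equal.
\end{enumerate}
\end{theorem}

On $\mathcal C$, a single run reaches every accuracy $\varepsilon$ after
$O(\log(1/\varepsilon))$ evaluations of $f$. No relation between $N$ and
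$\alpha$ is required.

\paragraph{A Lyapunov functional for every temperature.}
Let $g$ be a strongly convex function with the same low sublevel sets as $f$.
We show that $G(t)=\int g\dd\rho_t$ decreases once it is small, at a rate
proportional to $\int|v-m|^2\dd\rho_t$. The proof uses only that better points
have larger weights, so no constant depends on $\alpha$. It remains to prove
that the swarm cannot stay much smaller than its distance to $v^*$.

\paragraph{Expansion on a slope.}
Suppose that $m$ is frozen and that $f$ is linear and decreases in the
direction $\nu$. There is no drift in the half-space $\nu\cdot(v-m)>0$, so
$(\nu\cdot(X_t-m))_+$ is a submartingale along a particle path $X_t$. If
$d\geq2$, particles cross the boundary of this half-space, and the first moment
grows exponentially, however weak the noise is. Lemma~\ref{lem:growth} extends
this fact to curved level sets and a moving consensus point.

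\paragraph{Excluding a resting consensus point.}
Any motion of $m$ spreads the bulk of the swarm, which the slope then
amplifies. The difficult case is a nearly constant $m$, for which the pull of
the better particles might be balanced by a remote tail.
Proposition~\ref{prop:window} shows that a heavy tail decays relative to the
spread, and that a light tail cannot maintain the balance.

\begin{remark}[Sharpness and scope]\label{rem:sharp}
Appendix~\ref{app:sharp} treats $f(v)=|v|^2/2$, for which
Theorem~\ref{thm:main} covers every $\alpha\geq0$ and every non-Dirac law with
finite second moment. With $H\equiv1$ the conclusion fails for every $\alpha$.
With the switch it fails for $d=1$ and $\alpha=0$. The algorithm behaves
differently in dimension one because a Gaussian step can jump over $m_k$.

Condition \eqref{eq:noise} is stronger than the condition
$2\lambda>d\sigma^2$ of \cite{FKR}, and we do not know whether the latter
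suffices. We do not prove uniqueness for \eqref{eq:cbo}; the estimate
\eqref{eq:main} holds for all solutions. We claim no polynomial dependence of
the constants on $d$.
\end{remark}

\paragraph{Related literature.}
For $H\equiv1$, consensus near $v^*$ is proved in \cite{CCTT} under conditions
that couple the parameters to the initial law. Fornasier--Klock--Riedl
\cite{FKR} reach any prescribed accuracy at a finite time when
$v^*\in\supp\rho_0$ and $\alpha$ is large. Their formulation allows a switch,
but does not gain from it. Discrete schemes are analyzed in \cite{HJK,BRV}, and
long-time particle estimates are given in \cite{GHKV}. Long-time results for
rescaled dynamics or nonvanishing noise \cite{HKS,BDP,FHKM} also give a
neighborhood of $v^*$ at fixed parameters. The error floor at fixed temperature
is observed numerically in \cite{Malo}.

Several ideas below have earlier sources. The identity
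$\int(v-m)w\dd\rho=0$ is combined with strong convexity in \cite{PTTM}, for
$\sigma=0$, $H\equiv1$ and a different functional. Section~\ref{sec:entry}
follows the Laplace argument of \cite{FKR}, together with a version of the
positivity results of \cite{FS,Sun} that is uniform in $\alpha$. Expansion on
linear functions is a known criterion against premature convergence for
evolution strategies \cite{Hansen} and particle swarms \cite{SW}. A potential
combining distance and step size is used in \cite{AAG}.

\paragraph{Assumptions and solution convention.}

\begin{assumption}[Objective and initial law]\label{ass:main}\leavevmode
\begin{enumerate}
\item The function $f$ is continuous. There are $v^*\in\R^d$, $\kappa\geq1$,
$g_0\in(0,\infty]$ and $g\in C^2(\R^d)$ with $g(v^*)=0$, $\nabla g(v^*)=0$
and $I\leq\nabla^2g\leq\kappa I$, such that
\begin{equation}\label{eq:order}
\sign\big(f(v)-f(u)\big)=\sign\big(g(v)-g(u)\big)
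\quad\text{for all $u,v$ with }g(u)<g_0 .
\end{equation}
\item The probability measure $\rho_0$ has a finite second moment, is not a
Dirac mass, and gives positive mass to $\{f<\liminf_{|v|\to\infty}f(v)\}$.
\end{enumerate}
\end{assumption}

The last condition is automatic if $f$ is coercive, if
$v^*\in\supp\rho_0$, or if $g_0=\infty$. Part (i) implies
\begin{equation}\label{eq:sep}
\inf_{|v-v^*|\geq\varrho}f(v)>f(v^*)\qquad\text{for every }\varrho>0 .
\end{equation}
Conversely, let a continuous $f$ satisfy \eqref{eq:sep} and be $C^2$ near
$v^*$, with a positive definite Hessian at $v^*$ of condition number
$\kappa_*$. Then (i) holds for every $\kappa>\kappa_*$. Indeed, let $q$ be the
quadratic Taylor polynomial of $f-f(v^*)$ at $v^*$, and let $\zeta$ be a smooth
cutoff equal to one near the origin. Take for $g$ a multiple of
$q+\zeta((\cdot-v^*)/\varepsilon)(f-f(v^*)-q)$, with $\varepsilon$ and then
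$g_0$ small. Thus $f$ may have any number of local minima, and needs no
regularity beyond continuity away from $v^*$.

Part (i) is unchanged when $f$ is composed with a continuous strictly
increasing function. It therefore covers the conical minimum of the Ackley
function, for which $(f-f(v^*))^2$ is $C^2$ with $\kappa_*=1$.

\begin{definition}[Solution]\label{def:solution}
A \emph{solution} of \eqref{eq:cbo} on a time interval is a continuous adapted
process $X$, on a filtered probability space carrying a Brownian motion $W$,
such that
\begin{equation}\label{eq:sde}
\dd X_t=-\lambda h_t(X_t-m(t))\dd t+\sigma|X_t-m(t)|\dd W_t .
\end{equation}
Here $\rho_t$ is the law of $X_t$, the function $m(t)=\mathfrak m(\rho_t)$ is
continuous, and $h$ is progressively measurable with values in $[0,1]$. Almost
everywhere, $h_t=1$ if $f(X_t)>f(m(t))$ and $h_t=0$ if $f(X_t)<f(m(t))$.
A \emph{relaxed solution} is only required to have $h_t\geq1/2$ in the first
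case and $h_t\leq1/2$ in the second.
\end{definition}

By the superposition principle \cite[Theorem~2.5]{Trevisan}, every narrowly
continuous distributional solution of \eqref{eq:cbo} by probability measures
with locally bounded second moments consists of the laws of such a process.
The value of $h$ at ties is left free. It has no effect if the level sets of
$f$ are Lebesgue null, by Krylov's estimate \cite[Chapter~2]{Krylov}. Solutions
of the mollified model are relaxed solutions.

\paragraph{Arrangement of the paper.}
Section~\ref{sec:prelim} contains the Lyapunov inequality and other basic
estimates. Section~\ref{sec:local} proves exponential convergence once $G$ is
small, and Section~\ref{sec:entry} deduces Theorem~\ref{thm:main}.
Section~\ref{sec:alg} treats the algorithm. Appendix~\ref{app:existence} proves
existence and Corollary~\ref{cor:smooth}, and Appendix~\ref{app:sharp} gives
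the counterexamples.

\section{Preliminary estimates}\label{sec:prelim}

From now on $v^*=0$. Thus $|x|^2/2\leq g(x)\leq\kappa|x|^2/2$ and
$|x|\leq|\nabla g(x)|\leq\kappa|x|$. We write
\[
D_a(x)=g(x)-g(a)-\nabla g(a)\cdot(x-a),\qquad
\tfrac12|x-a|^2\leq D_a(x)\leq\tfrac\kappa2|x-a|^2 .
\]

\subsection{Convexity inequalities for the consensus point}

\begin{lemma}[Inequalities valid for every $\alpha$]\label{lem:convex}
Let $X$ have law $\mu$, with $G:=\E g(X)<g_0/2$. Put $m=\mathfrak m(\mu)$ and
$Y=X-m$. Let $h\in[0,1]$ be a random variable with $h\geq1/2$ on
$\{f(X)>f(m)\}$ and $h\leq1/2$ on $\{f(X)<f(m)\}$. Then
\begin{gather}
g(m)\leq2G<g_0,\label{eq:gm}\\
\E[h\nabla g(X)\cdot Y]\geq\tfrac14\E|Y|^2,\label{eq:diss}\\
-\E[\nabla g(m)\cdot Y]\leq\E\big[D_m(X)\one_{\{f(X)>f(m)\}}\big].
\label{eq:balance}
\end{gather}
\end{lemma}

\begin{proof}
The set $\mathcal K=\{g<g_0\}$ has $\mu(\mathcal K)\geq1/2$. Let $\bar w$ be
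the $\mu$-average of $w$ over $\mathcal K$. By \eqref{eq:order}, $w$ is a
nonincreasing function of $g$ on $\mathcal K$, and $w\leq\bar w$ off
$\mathcal K$. Chebyshev's association inequality on $\mathcal K$ therefore
gives $\int gw\dd\mu\leq G\bar w\leq2G\int w\dd\mu$. Jensen's inequality yields
\eqref{eq:gm}. In particular, \eqref{eq:order} applies with $u=m$.

Put $\omega=w(X)/w(m)$, $p=\nabla g(X)\cdot Y$ and $q=\nabla g(m)\cdot Y$.
The definition of $m$ gives $\E[\omega q]=0$. Strong convexity gives
\[
p-q\geq|Y|^2,\qquad p\geq g(X)-g(m)+\tfrac12|Y|^2,\qquad
-q\geq g(m)-g(X)+\tfrac12|Y|^2 .
\]
For \eqref{eq:diss} it suffices to show that $2hp-\omega q\geq|Y|^2/2$.
If $g(X)>g(m)$, then $\omega\leq1\leq2h$, and
\[
2hp-\omega q\geq(1-\omega)p+\omega(p-q)\geq\tfrac12|Y|^2 .
\]
If $g(X)<g(m)$, then $2h\leq1\leq\omega$, and
\[
2hp-\omega q\geq2h(p-q)+(1-2h)(-q)\geq\tfrac12|Y|^2 .
\]
If $g(X)=g(m)$, then $\omega=1$, $p\geq0$ and $-q\geq|Y|^2/2$.

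Finally, $-\E q=\E[(1-\omega)(-q)]$. The integrand is nonpositive when
$g(X)\leq g(m)$. Otherwise $0\leq1-\omega\leq1$ and $-q\leq D_m(X)$. This proves
\eqref{eq:balance}.
\end{proof}

\subsection{Moments and spread}

Until the end of Section~\ref{sec:entry}, and in Appendix~\ref{app:existence},
we assume the hypotheses of Theorem~\ref{thm:main} and rescale time so that
$\lambda=1$. Condition \eqref{eq:noise} becomes
\begin{equation}\label{eq:theta}
\theta:=\kappa d\sigma^2<\frac1{2\sqrt\kappa}\leq\frac12 .
\end{equation}
Unless stated otherwise, $C$ and $c$ are positive constants depending only on
$d,\sigma,\kappa$. Subscripts such as $C_T$ indicate further dependence. For a
relaxed solution $X$ with an independent copy $X'$, set $Y=X-m$,
$\bar x=\E X$, and
\[
G=\E g(X),\quad V=\E|Y|^2,\quad S=\E|Y|,\quad
\Sigma=\E|X-\bar x|^2,\quad r=\E|X-X'| .
\]
We call $r$ the \emph{spread}. Directly from the definitions,
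\begin{equation}\label{eq:elementary}
|m-\bar x|\leq S,\qquad|\bar x'|\leq S,\qquad
\E|X-\bar x|\leq r\leq\sqrt{2\Sigma},\qquad\Sigma\leq\min\{V,2G\}.
\end{equation}
The coefficients of \eqref{eq:sde} grow linearly, so $\E\sup_{s\leq t}|X_s|^2$
is finite and the stochastic integrals below are martingales. For $a\in\R^d$
and a stopping time $\tau\leq t$, It\^o's formula and Gronwall's lemma give
\begin{equation}\label{eq:gronwall}
\E\big[|X_t-a|^2\,\big|\,\F_\tau\big]
\leq Ce^{Ct}\Big(|X_\tau-a|^2+\int_\tau^t|m(s)-a|^2\dd s\Big).
\end{equation}

\begin{lemma}[Differential inequalities]\label{lem:ode}
Every relaxed solution satisfies
\begin{equation}\label{eq:spread}
r(s)^2+\sigma^2\int_s^tS(u)^2\dd u\leq e^{4(t-s)/\sigma^2}r(t)^2
\qquad(s\leq t).
\end{equation}
If $G(t_0)<g_0/2$, then for almost every $t\geq t_0$,
\begin{equation}\label{eq:lyap}
-CG\leq G'\leq-cV .
\end{equation}
If in addition $X$ is a solution, then for almost every $t\geq t_0$,
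\begin{equation}\label{eq:var}
-2V\leq\Sigma'\leq-\tfrac32\Sigma+C\sqrt G\,S .
\end{equation}
\end{lemma}

\begin{proof}
The function $\psi(z)=(\varepsilon^2+|z|^2)^{1/2}$ has $|\nabla\psi|\leq1$, and
$\Delta\psi\geq1/\psi$ because $d\geq2$. Put $r_\varepsilon=\E\psi(X-X')$. By
It\^o's formula and the Cauchy--Schwarz inequality,
\[
r_\varepsilon'\geq-2S+\sigma^2\E\frac{|Y|^2}{\psi(X-X')}
\geq-2S+\frac{\sigma^2S^2}{r_\varepsilon}.
\]
Hence $(r_\varepsilon^2)'\geq\sigma^2S^2-4\sigma^{-2}r_\varepsilon^2$.
Integrating and letting $\varepsilon\to0$ gives \eqref{eq:spread}.

Next, $G'=-\E[h\nabla g(X)\cdot Y]+\frac{\sigma^2}2\E[|Y|^2\Delta g(X)]$.
While $G<g_0/2$, \eqref{eq:diss} bounds this by $-(\frac14-\frac\theta2)V$, so
$G$ stays below $g_0/2$. By \eqref{eq:gm} we have $|m|\leq2\sqrt G$ and
$V\leq CG$. This gives the lower bound in \eqref{eq:lyap}.

Finally, $\Sigma'=-2\E[hY\cdot(X-\bar x)]+d\sigma^2V\geq-2V$. The same identity
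can be written as
\[
\Sigma'=-(2-d\sigma^2)\Sigma+2\E[(1-h)Y\cdot(X-\bar x)]+d\sigma^2|m-\bar x|^2 .
\]
For a solution, $h<1$ implies $g(X)\leq g(m)$, and hence
$|X-\bar x|\leq C\sqrt G$. Also $|m-\bar x|^2\leq S^2\leq C\sqrt G\,S$ and
$d\sigma^2<1/2$. This proves \eqref{eq:var}.
\end{proof}

\subsection{Following a prescribed curve}

The noise vanishes at $m(t)$, so the consensus point can obstruct a particle.
The next lemma lets the particle follow any curve from which $m$ keeps some
distance on average.

\begin{lemma}[Steering]\label{lem:steer}
Let $X$ be a relaxed solution on $[0,T]$. There is a probability measure $\QQ$
such that
\begin{equation}\label{eq:girsanov}
\PP(E)\geq e^{-T/\sigma^2}\QQ(E)^2\qquad(E\in\F_T),
\end{equation}
and such that under $\QQ$, on an extension of the space, $X_0$ has law $\rho_0$
and
\[
X_t=X_0+\mathsf B(A_t),\qquad A_t=\sigma^2\int_0^t|Y_s|^2\dd s ,
\]
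where $\mathsf B$ is a standard Brownian motion independent of $X_0$.

Moreover, let $0<t\leq T$, $\varepsilon>0$ and $u_0=\sigma^2\varepsilon^2t$.
Let $\gamma:[0,1]\to\R^d$ be a continuous curve with
$\|\dist(m(\cdot),\gamma([0,1]))\|_{L^2(0,t)}\geq2\varepsilon\sqrt t$. Then
$A_t\geq u_0$ on the event
\begin{equation}\label{eq:tube}
|X_0+\mathsf B(u)-\gamma(u/u_0)|<\varepsilon\quad\text{for all }u\in[0,u_0].
\end{equation}
\end{lemma}

\begin{proof}
Let $\dd\QQ/\dd\PP$ be the stochastic exponential of
$\int_0^T\sigma^{-1}h|Y|^{-1}Y\cdot\dd W$, with integrand zero where $Y=0$.
Its second moment is at most $e^{T/\sigma^2}$, so \eqref{eq:girsanov} follows
from the Cauchy--Schwarz inequality. By Girsanov's theorem, $X$ is a continuous
local martingale under $\QQ$ with bracket $A_tI$. The time-change theorem
\cite[Section~V.1]{RY} provides $\mathsf B$.

If \eqref{eq:tube} holds and $A_t<u_0$, then $X$ stays within $\varepsilon$ of
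the curve on $[0,t]$. Hence $\|Y\|_{L^2(0,t)}\geq\varepsilon\sqrt t$, which
means $A_t\geq u_0$. This is a contradiction.
\end{proof}

We will use repeatedly that Wiener measure charges every uniform neighborhood
of a continuous path starting at the origin.

\section{Expansion on a slope and convergence near the minimizer}
\label{sec:local}

In this section $X$ is a global solution with $G(0)<g_0/2$ and $r(0)>0$.
By Lemma~\ref{lem:ode}, both conditions persist at all later times.

\subsection{Growth of the first moment}

\begin{lemma}[Exponential growth on a slope]\label{lem:growth}
There is $\beta>0$, depending only on $d$ and $\sigma$, such that for every
$a\neq0$ and every stopping time $\tau\leq t$,
\begin{multline}\label{eq:growth}
\E\big[|X_t-a|\,\big|\,\F_\tau\big]\geq ce^{\beta(t-\tau)}\bigg(|X_\tau-a|\\
-C\int_\tau^te^{-\beta(s-\tau)}
\Big(|m(s)-a|+\frac{\E[|X_s-a|^2\mid\F_\tau]}{|a|}\Big)\dd s\bigg).
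\end{multline}
\end{lemma}

\begin{proof}
\emph{Step 1: a homogeneous test function.}
Let $\nu=-\nabla g(a)/|\nabla g(a)|$ and $n=\max\{3,32/\sigma^2\}$. Define
\[
\Phi(y)=|y|\varphi(u),\qquad u=\frac{\nu\cdot y}{|y|},\qquad
\varphi(u)=\log(1+e^{nu}).
\]
Then $\Phi$ is Lipschitz, $c|y|\leq\Phi(y)\leq C|y|$, and
$y\cdot\nabla\Phi=\Phi$. For $y\neq0$,
\[
|y|\Delta\Phi=\mathcal A\varphi:=(1-u^2)\varphi''+(d-1)(\varphi-u\varphi').
\]
With $p=e^{nu}/(1+e^{nu})$ we have $\varphi'=np$ and $\varphi''=n^2p(1-p)$.
Also $\varphi>(nu)_+\geq u\varphi'$. Since $d\geq2$, it follows that
$\mathcal A\varphi>0$ on $[-1,1]$.

For $u\leq1/n$ we have $\varphi\leq e^{nu}\leq4p$ and $1-p\geq1/4$. On
$[-1/2,1/n]$ the first term of $\mathcal A\varphi$ is therefore at least
$3n^2\varphi/64\geq n\varphi/8$. On $[-1,-1/2]$ the second term is at least
$\varphi'/2\geq n\varphi/8$. By the choice of $n$ and compactness, there is
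$\beta\in(0,1]$ with
\begin{equation}\label{eq:profile}
\frac{\sigma^2}2|y|^2\Delta\Phi\geq\big(\beta+\one_{\{u\leq1/n\}}\big)\Phi .
\end{equation}

\emph{Step 2: the generator.}
Put $y=X-a$ and $b=m-a$. Using $0\leq\Delta\Phi\leq C/|y|$,
$|y-b|^2\geq|y|^2-2|y||b|$ and \eqref{eq:profile}, we get for $y\neq0$
\[
L\Phi:=\frac{\sigma^2}2|y-b|^2\Delta\Phi-h(y-b)\cdot\nabla\Phi
\geq\beta\Phi-C|b|-h\one_{\{u>1/n\}}\Phi .
\]
If $h>0$ and $u>1/n$, then
\[
0\leq g(X)-g(m)\leq|\nabla g(a)|\Big(|b|-\frac{|y|}n\Big)+\frac\kappa2|y|^2 .
\]
As $|\nabla g(a)|\geq|a|$, this forces $|y|\leq C(|b|+|y|^2/|a|)$. Hence
\begin{equation}\label{eq:generator}
L\Phi\geq\beta\Phi-C\big(|b|+|y|^2/|a|\big).
\end{equation}

\emph{Step 3: integration.}
Apply It\^o's formula to $e^{-\beta s}\Phi_\varepsilon(X_s-a)$, where
$\Phi_\varepsilon$ is a mollification of $\Phi$. Since $d\geq2$ and
$\nabla\Phi$ is bounded, the distributional Laplacian of $\Phi$ has no singular
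part at the origin. Thus $\Delta\Phi_\varepsilon\geq0$, and Fatou's lemma
applies to the second-order term. The first-order term is dominated by $C|Y|$,
and at $y=0$ it is at least $-C|b|$. Letting $\varepsilon\to0$, we obtain the
integrated form of \eqref{eq:generator} between $\tau$ and $t$. Since $\Phi$ is
comparable to $|y|$, this gives \eqref{eq:growth}.
\end{proof}

\subsection{The alternative on a time window}

For a constant $\Theta_*>0$ to be chosen, we measure the weight of the tail by
\[
\Theta=\max\Big\{\Theta_*,\ \frac{\Sigma}{r\sqrt G}\Big\}.
\]

\begin{proposition}[Descent, expansion, or decay of the tail]\label{prop:window}
There are $1\leq T_0\leq T$, $\Theta_*>0$ and $\delta\in(0,1/4]$, depending
only on $d,\sigma,\kappa$, such that at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G(T)\leq(1-\delta)G(0)$;
\item $r(t)=2r(0)$ and $\Theta(t)\leq\Theta(0)$ for some $t\in(0,T]$;
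\item $r(T_0)\geq\frac1{10}e^{-T_0}r(0)$ and $\Theta(T_0)\leq\frac12\Theta(0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The constants are chosen in the order $T_0,\Theta_*,t_1,T_1,\eta,K,T,\delta$,
with $T_0\leq T_1\leq T$. Constants $C,c$ without subscripts do not depend on
$t_1,T_1,\eta,K,T,\delta$. Put $R=\sqrt{G(0)}$ and $r_0=r(0)$, and suppose that
(a) fails.

\emph{Step 1: a priori bounds.}
By \eqref{eq:lyap}, $\int_0^TV\leq C\delta R^2$. Since $\Sigma'\geq-2V$ and
$\Sigma\leq V$, we have $\Sigma(0)\leq3\int_0^1V$. Hence
\begin{equation}\label{eq:small}
\Sigma(0)\leq C\delta R^2,\qquad r_0\leq C\sqrt\delta\,R .
\end{equation}
Let $\mathcal B$ be the closed ball with center $\bar x(0)$ and radius $4r_0$.
By \eqref{eq:elementary}, $\rho_0(\mathcal B)\geq3/4$. The quantity $R^2$ is
comparable to $|\bar x(0)|^2+\Sigma(0)$. For small $\delta$ we therefore have
$cR\leq|a|\leq CR$ for all $a\in\mathcal B$.

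Let $t_*$ be the first time in $[0,T]$ at which $r=2r_0$, and put $t_*=T$ if
there is none. By \eqref{eq:spread}, the integral of $S^2$ over any subinterval
of $[0,t_*]$ of length at most one is bounded by $Cr_0^2$. With
\eqref{eq:elementary} and \eqref{eq:var}, this gives, for $t\leq t_*$ and
$a\in\mathcal B$,
\begin{gather}
\Sigma(t)\leq e^{-3t/2}\Sigma(0)+C_1Rr_0,\label{eq:varwindow}\\
\E|X_t-a|\leq C(1+t)r_0,\qquad
\int_0^t|m(s)-a|^2\dd s\leq C(1+t)^3r_0^2,\label{eq:poly}
\end{gather}
where $C_1$ depends only on $d,\sigma,\kappa$. Define $T_0$ and $\Theta_*$ by
\[
20e^{-T_0/2}=\tfrac14,\qquad\Theta_*=80C_1e^{T_0}.
\]
If $r(t_*)=2r_0$, then \eqref{eq:varwindow} and $G(t_*)\geq\frac34R^2$ show that
$\Sigma/(r\sqrt G)\leq\frac23(\Theta(0)+C_1)\leq\Theta(0)$ at time $t_*$, and
(b) holds. We may thus assume that \eqref{eq:varwindow} and \eqref{eq:poly}
hold on all of $[0,T]$. Set
\[
\mathcal N=\{x\in\R^d:\|m-x\|_{L^2(0,T_1)}<\eta r_0\}.
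\]
Steps 2 and 3 treat the case $\rho_0(\mathcal N)>1/2$. In them, $\eta\leq1$ is
taken as small as needed in terms of $T_1$.

\emph{Step 2: a resting consensus point with a heavy tail.}
Choose $a\in\mathcal N\cap\mathcal B$, and put $y=X-a$, $b=m-a$ and $U=\E|y|$.
Apply It\^o's formula to $|y|$, regularized as in Lemma~\ref{lem:growth}. Since
$\Delta|y|\geq1/|y|$, we obtain $U'\geq-(1-\sigma^2/2)U-C|b|$ in integrated
form. As $U(0)\geq r_0/2$, for small $\eta$ it follows that
\begin{equation}\label{eq:U}
U(t)\geq\tfrac14e^{-t+\sigma^2t/2}r_0\qquad(t\leq T_1).
\end{equation}
Every point of $\mathcal N$ is within $2\eta r_0$ of $a$. Hence
\eqref{eq:gronwall} gives
$\E[|X_t-a|\one_{\mathcal N}(X_0)]\leq C_{T_1}\eta r_0$. For $t\leq T_1$ we
conclude that
\[
r(t)\geq\E\big[(|X_t-a|-|X_t'-a|)\one_{\mathcal N}(X_0')\big]
\geq\tfrac12U(t)-C_{T_1}\eta r_0\geq\tfrac1{10}e^{-t}r_0 .
\]
Together with \eqref{eq:varwindow}, this yields at time $T_0$
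\[
\frac{\Sigma}{r\sqrt G}\leq20e^{T_0}\big(e^{-3T_0/2}\Theta(0)+C_1\big)
=\tfrac14\Theta(0)+\tfrac14\Theta_* .
\]
So (c) holds if $\Theta(0)\geq2\Theta_*$.

\emph{Step 3: a resting consensus point with a light tail is impossible.}
Keep the notation of Step 2 and suppose that $\Theta(0)<2\Theta_*$. Then
$\Sigma(0)\leq CRr_0$. Put $\ell=-\nabla g(a)\cdot y$, so that
$g(X)-g(a)=D_a(X)-\ell$, and define
\[
Z=\E\ell,\qquad D^+=\E[hD_a(X)],\qquad D^-=\E[(1-h)D_a(X)],\qquad
\chi=\frac{1-\theta}\kappa .
\]
We claim that
\begin{align}
Z'&\geq-Z+D^--CR|b|,\label{eq:s1}\\
(D^++D^-)'&\leq-(1+\chi)D^++\theta D^-+CR|b|,\label{eq:s2}\\
Z&\leq D^++CR|b|.\label{eq:s3}
\end{align}
To bound the errors we use that $|a|$, $|m|$ and $\E|y|$ are at most $CR$.

First, $Z'\geq-\E[h\ell]-CR|b|$. On $\{h<1\}$ we have
$g(X)\leq g(m)\leq g(a)+CR|b|$, that is, $\ell\geq D_a(X)-CR|b|$. This gives
\eqref{eq:s1}. Second, strong convexity gives
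$\nabla D_a(X)\cdot y\geq D_a(X)+|y|^2/2$. By It\^o's formula,
\[
(D^++D^-)'\leq-D^+-\frac{1-\theta}2\E[h|y|^2]
+\frac\theta2\E[(1-h)|y|^2]+CR|b| ,
\]
which implies \eqref{eq:s2}. Third, \eqref{eq:s3} follows from
\eqref{eq:balance}. Indeed, replacing $m$ by $a$ changes
$\nabla g(m)\cdot(X-m)$ and $D_m(X)$ by at most $C|b|(R+|y|)$.

Let $\Gamma=D^++D^--Z$. By \eqref{eq:s1}--\eqref{eq:s3},
\begin{equation}\label{eq:Gamma}
\Gamma'\leq-\Gamma-\chi D^++\theta D^-+CR|b|,\qquad D^-\leq\Gamma+CR|b| .
\end{equation}
Moreover $|\Gamma(0)|+|Z(0)|\leq CRr_0$, because $\Sigma(0)\leq CRr_0$ and
$a\in\mathcal B$. Introduce the nonnegative nondecreasing functions
\[
I(t)=\frac1{Rr_0}\int_0^te^sD^-(s)\dd s,\qquad
J(t)=\frac1{Rr_0}\int_0^te^sD^+(s)\dd s ,
\]
and put $\psi(t)=Ce^t|b(t)|/r_0$. For small $\eta$ we have
$\int_0^{T_1}\psi\leq1$. Integrate the differential inequalities for
$e^t\Gamma$ and $e^tZ$, and insert the results into the second part of
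\eqref{eq:Gamma} and into \eqref{eq:s3}. Almost everywhere on $[0,T_1]$ we get
\begin{equation}\label{eq:IJ}
I'\leq\theta I-\chi J+C+\psi,\qquad J'\geq I-C-\psi .
\end{equation}
Let $t_2=T_1-1/\theta$. The second inequality gives
$J(t_2+u)\geq J(t_2)+uI(t_2)-C$ for $0\leq u\leq1/\theta$. Integrating the first
inequality over $[t_2,T_1]$ then gives
\[
I(T_1)-I(t_2)\leq I(T_1)-\frac\chi\theta J(t_2)-\frac\chi{2\theta^2}I(t_2)+C .
\]
By \eqref{eq:theta}, $\chi>1/(2\kappa)>2\theta^2$. Hence $I(t_2)+J(t_2)\leq C$,
and so
\begin{equation}\label{eq:weighted}
\int_0^{t_2}e^s\,\E|X_s-a|^2\dd s\leq CRr_0 ,
\end{equation}
with $C$ independent of $T_1$.

Now take expectations in \eqref{eq:growth}, between a time $t_1<t_2$ and $t_2$.
By \eqref{eq:U}, \eqref{eq:weighted} and $\int_0^{T_1}\psi\leq1$,
\[
U(t_2)\geq ce^{\beta(t_2-t_1)-t_1}\big(\tfrac14e^{\sigma^2t_1/2}-C\big)r_0 .
\]
Fix $t_1$ so that the bracket is at least one. Then fix $T_1$ so large that this
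lower bound contradicts \eqref{eq:poly}. Finally fix $\eta$ as required in
Steps 2 and 3.

\emph{Step 4: a moving consensus point forces expansion.}
It remains to exclude $\rho_0(\mathcal N)\leq1/2$. In this case
$\rho_0(\mathcal B\setminus\mathcal N)\geq1/4$. Let $a=\bar x(0)$ and $K>4$,
and let $\tau$ be the first time at which $|X-a|\geq Kr_0$.

For $x\in\mathcal B\setminus\mathcal N$, consider the two segments
$\gamma_\pm(s)=x\pm s(K+5)r_0e_1$, $s\in[0,1]$. At each time, one of them is at
distance exactly $|m(t)-x|$ from $m(t)$. So for one choice of sign the distance
has $L^2(0,T_1)$ norm at least $\eta r_0/2$. Apply Lemma~\ref{lem:steer} on
$[0,T_1]$ to this segment, with $x=X_0$ and
$\varepsilon=\eta r_0/(4\sqrt{T_1})$. By Brownian scaling and symmetry, the
conditional $\QQ$-probability of \eqref{eq:tube} is a positive number
independent of $x$ and $r_0$. On \eqref{eq:tube} we have $\tau\leq T_1$. Hence
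the event $E=\{X_0\in\mathcal B,\ \tau\leq T_1\}$ satisfies
\[
\PP(E)\geq p=p(d,\sigma,T_1,\eta,K)>0 .
\]
On $E$ we have $|X_\tau-a|=Kr_0$. Moreover, \eqref{eq:poly},
\eqref{eq:gronwall} and \eqref{eq:small} give, for $\tau\leq s\leq T$,
\[
\int_\tau^Te^{-\beta(u-\tau)}|m(u)-a|\dd u\leq C_{T_1}r_0,\qquad
\frac{\E[|X_s-a|^2\mid\F_\tau]}{|a|}\leq C_{K,T}\sqrt\delta\,r_0 .
\]
The first constant is independent of $T$ because of the exponential factor.
Apply \eqref{eq:growth} at $\tau\wedge T_1$ and integrate over $E$. This gives
\[
\E|X_T-a|\geq cp\,e^{\beta(T-T_1)}\big(K-C_{T_1}-C_{K,T}\sqrt\delta\big)r_0 .
\]
Choose $K=C_{T_1}+5$. Next choose $T$ so that $cpe^{\beta(T-T_1)}$ exceeds the
factor $C(1+T)$ in \eqref{eq:poly}. Finally choose $\delta$ so small that the
bracket is at least one. This contradicts \eqref{eq:poly}.
\end{proof}

\subsection{Iteration}

\begin{proposition}[Exponential decay]\label{prop:local}
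For all $t\geq0$,
\[
G(t)\leq C\Big(\frac{2\sqrt{G(0)}}{r(0)}\Big)^{C}G(0)\,e^{-ct}.
\]
\end{proposition}

\begin{proof}
Choose $k$ with $2^{k-1}\geq10e^{T_0}$, and put $\Psi=\log r-k\log\Theta$.
Apply Proposition~\ref{prop:window} repeatedly, each time restarting at the time
named in an alternative that holds. A step of type (b) or (c) increases $\Psi$
by at least $\log2$.

A step of type (a) decreases $\Psi$ by at most $C$. Indeed, on such a step,
taken to be $[0,T]$, Lemma~\ref{lem:ode} gives $r(T)\geq cr(0)$,
$G(T)\geq cG(0)$, and
\[
\Sigma(T)\leq\Sigma(0)+C\sqrt{G(0)}\int_0^TS\dd t
\leq\Sigma(0)+C\sqrt{G(0)}\,r(T).
\]
Hence $\Theta(T)\leq C\Theta(0)$.

Let $\Lambda=2\sqrt{G(0)}/r(0)\geq1$. By \eqref{eq:elementary} and the
monotonicity of $G$, we have $r(t)\leq\Lambda r(0)$ and
$\Theta(0)\leq\max\{\Theta_*,\Lambda\}$. Thus
$\Psi(t)-\Psi(0)\leq C(1+\log\Lambda)$ for all $t$. Among the first $n$ steps,
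at least $cn-C(1+\log\Lambda)$ are therefore of type (a). These $n$ steps end by
time $nT$, each step of type (a) multiplies $G$ by at most $1-\delta$, and $G$
is nonincreasing. The estimate follows.
\end{proof}

\section{Reaching the minimizer and the proof of Theorem~\ref{thm:main}}
\label{sec:entry}

We use an elementary form of the quantitative Laplace principle of \cite{FKR}.
Suppose that a ball $B$ and numbers $\varrho,\eta>0$ satisfy
$\inf_{|v|\geq\varrho}f\geq\sup_Bf+\eta$. Splitting the numerator of
$\mathfrak m(\mu)$ at radius $\varrho$ gives
\begin{equation}\label{eq:laplace}
|\mathfrak m(\mu)|\leq\varrho+\frac{e^{-\alpha\eta}}{\mu(B)}\int|v|\dd\mu .
\end{equation}
By \eqref{eq:sep}, this applies to every $\varrho>0$, with a small ball $B$
centered at $0$. By Assumption~\ref{ass:main}(ii), it also applies to some large
radius $\varrho_0$, with a ball $B^0$ centered at a point of $\supp\rho_0$.

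\begin{proposition}[Entry, uniformly in $\alpha$]\label{prop:entry}
There are $\alpha_0,T_*,R_*$, depending only on $f,g,g_0,\rho_0,d,\sigma$,
with the following property. If $\alpha\geq\alpha_0$, every relaxed solution on
an interval $[0,T']$ satisfies $|m|\leq R_*$ and $G\leq R_*$ there, and
$G(t)<g_0/2$ for $T_*\leq t\leq T'$. If $g_0=\infty$, one can take
$\alpha_0=T_*=0$.
\end{proposition}

\begin{proof}
Once $G<g_0/2$, the bounds follow from \eqref{eq:gm} and \eqref{eq:lyap}. This
settles the case $g_0=\infty$. Otherwise it suffices to consider $T'\leq T_*$,
where $T_*\geq1$ is fixed in Step 3. All bounds below are independent of
$\alpha$ and of the solution.

\emph{Step 1: the consensus point is bounded.}
For large $\alpha$, \eqref{eq:laplace} gives $|m(0)|\leq\varrho_0+1$. Suppose
that $|m|\leq\varrho_0+2$ on $[0,t]$. Then \eqref{eq:gronwall} bounds the second
moment on $[0,t]$. While $X$ remains in $B^0$, the clock $A$ of
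Lemma~\ref{lem:steer} stays below a fixed number $u_1$ up to time $t$. With
positive $\QQ$-probability, $X_0+\mathsf B$ remains in $B^0$ on $[0,u_1]$.
Hence $\rho_s(B^0)$ is bounded below for $s\leq t$, and for large $\alpha$
\eqref{eq:laplace} improves the bound to $|m|\leq\varrho_0+1$ on $[0,t]$. By
continuity this bound holds on $[0,T']$. If $T'\geq1$, then also
$\E|X_1|^2\leq C_*$, with $C_*$ independent of $T_*$.

\emph{Step 2: the consensus point approaches the minimizer.}
Fix $\varrho>0$ and the corresponding ball $B$ centered at $0$. Choose distinct
points $x_1,x_2\in\supp\rho_0$. Since $d\geq2$, there is a segment $\gamma_1$
from $x_1$ into $B$ that avoids $x_2$. Its complement is connected, so there is
a curve $\gamma_2$ from $x_2$ into $B$ disjoint from $\gamma_1$. Take
$\varepsilon>0$ so small that the curves are at least $4\varepsilon$ apart and
the $\varepsilon$-balls around their endpoints lie in $B$.

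The distances from $m(t)$ to the two curves add up to at least $4\varepsilon$.
So one curve $\gamma_j$ satisfies the hypothesis of Lemma~\ref{lem:steer} with
$t=1$. Consider the event that \eqref{eq:tube} holds for $\gamma_j$ and that
$X_0+\mathsf B$ stays within $\varepsilon$ of $\gamma_j(1)$ on $[u_0,u_2]$,
where
\[
u_2=u_0+\sigma^2T_*\big(\varrho_0+1+\max|\gamma_j|+\varepsilon\big)^2 .
\]
For both values of $j$, its $\QQ$-probability is a fixed positive number. On
this event $u_0\leq A_t<u_2$, and hence $X_t\in B$, for $1\leq t\leq T'$. Thus
$\rho_t(B)$ is bounded below for these $t$. For large $\alpha$,
\eqref{eq:laplace} gives $|m|\leq2\varrho$ on $[1,T']$.

\emph{Step 3: contraction.}
Suppose that $2\kappa\varrho^2<g_0$. On $[1,T']$, the inequality $h<1/2$ implies
$g(X)\leq g(m)$, and hence $|X|\leq C\varrho$. Since $d\sigma^2<1/2$,
\[
\frac{\dd}{\dd t}\E|X|^2=-2\E[hX\cdot Y]+d\sigma^2V
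\leq-\tfrac14\E|X|^2+C\varrho^2 .
\]
If $T'=T_*$, it follows that
$G(T_*)\leq\frac\kappa2\big(C_*e^{-(T_*-1)/4}+C\varrho^2\big)$. Choose $T_*$ and
$\varrho$ so that this is less than $g_0/2$. Then choose $\alpha_0$ as required
in Steps 1 and 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence is Proposition~\ref{prop:existence}. Let $X$ be any global solution
with $\alpha\geq\alpha_0$. Since $\rho_0$ is not a Dirac mass,
\eqref{eq:spread} gives $r(T_*)\geq e^{-2T_*/\sigma^2}r(0)>0$. By
Proposition~\ref{prop:entry}, we can apply Proposition~\ref{prop:local} from time
$T_*$, with a prefactor bounded independently of $\alpha$. For $t\geq T_*$ we
have $W_2^2(\rho_t,\delta_0)\leq2G(t)$ and $|m(t)|^2\leq4G(t)$. For $t\leq T_*$
both quantities are bounded by Proposition~\ref{prop:entry}. This proves
\eqref{eq:main}.
\end{proof}

\section{The particle algorithm}\label{sec:alg}

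We argue directly on \eqref{eq:alg}, without a mean-field limit. Write
$\hl=\lambda\Delta t$, $\hs=\sigma\sqrt{\Delta t}$, $Y^i_k=X^i_k-m_k$ and
$h^i_k=H(f(X^i_k)-f(m_k))$. Let $\av{\cdot}$ denote the average over $i$, and put
\[
r_k=\av{|Y_k|},\qquad V_k=\av{|Y_k|^2},\qquad G_k=\av{g(X_k)} .
\]
The filtration $(\F_k)$ is generated by the initial positions and the noise
before step $k$. In Section~\ref{sec:blocks}, constants depend only on
$d,\hl,\hs$, and Assumption~\ref{ass:main} is not used.

\subsection{Expansion of a finite swarm}\label{sec:blocks}

\begin{lemma}[No sudden collapse]\label{lem:collapse}
If $r_k>0$ and $\nu$ is a unit vector, then
\[
\E\Big[\big(r_k/\av{|\nu\cdot Y_{k+1}|}\big)^{1/2}\,\Big|\,\F_k\Big]\leq C .
\]
In particular $r_{k+1}>0$ almost surely, and $L_k=\log_+(r_k/r_{k+1})$ satisfies
$\E[L_k^2\mid\F_k]\leq C_0^2$ for a constant $C_0$.
\end{lemma}

\begin{proof}
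By the triangle inequality,
\[
\av{|\nu\cdot Y_{k+1}|}\geq\frac1{2N(N-1)}
\sum_{i\neq j}|\nu\cdot(X^i_{k+1}-X^j_{k+1})| .
\]
Given $\F_k$, the variable $\nu\cdot(X^i_{k+1}-X^j_{k+1})$ is Gaussian with
standard deviation at least $\hs(|Y^i_k|+|Y^j_k|)/\sqrt2$. The numbers
$(|Y^i_k|+|Y^j_k|)/(2N(N-1)r_k)$ sum to one. So the right side divided by $r_k$
dominates a convex combination of moduli of Gaussian variables with standard
deviation at least $\hs/\sqrt2$. Apply Jensen's inequality to
$x\mapsto x^{-1/2}$.
\end{proof}

We call $f$ \emph{$\varepsilon$-flat} on a ball $\mathcal U$ if there is a unit
vector $\nu$ such that, for all $x,x'\in\mathcal U$,
\begin{equation}\label{eq:flat}
\Big|\frac{w(x)}{w(x')}-1\Big|\leq\varepsilon,\qquad
\nu\cdot(x-x')>\varepsilon|x-x'|\ \Longrightarrow\ f(x)<f(x').
\end{equation}
The implication holds for any $C^1$ function whose gradient on $\mathcal U$ stays
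within $\varepsilon|z|$ of a vector $z\neq0$, with $\nu=-z/|z|$.

\begin{lemma}[Expansion in a flat region]\label{lem:block}
There are $\varepsilon,M,n,N_0$, and for each $N\geq N_0$ a number $\delta_N>0$,
with the following property. If the initial configuration has $r_0>0$ and $f$ is
$\varepsilon$-flat on $\mathcal U=B_{r_0/\delta_N}(m_0)$, then there is a
stopping time $1\leq\vartheta\leq n$ such that
\[
\E\log\min\{r_\vartheta/r_0,M\}\geq1 .
\]
\end{lemma}

\begin{proof}
Rescale space so that $r_0=1$, and put $\log M=10(C_0+1)$. Let $\mathcal G$ be
the event that all particles lie in $\mathcal U$ up to time $n$, and that for each
$k<n$ at least $7N/8$ indices have $|\xi^i_k|\leq4\sqrt d$. Initially
$\max_i|X^i_0-m_0|\leq N$. Since $m_k$ lies in the convex hull of the particles,
each step multiplies $\max_i|X^i_k-m_0|$ by at most
$1+2\hl+2\hs\max_i|\xi^i_k|$. So, for fixed $n$ and suitably small $\delta_N$, we
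have $\PP(\mathcal G)\to1$ as $N\to\infty$. Here and below, convergence is
uniform in $f$, $\alpha$ and the initial configuration. For indices with
$|\xi^i_k|\leq4\sqrt d$,
\begin{equation}\label{eq:shift}
|m_{k+1}-m_k|\leq|Y^i_{k+1}|+|X^i_{k+1}-m_k|\leq|Y^i_{k+1}|+C|Y^i_k| .
\end{equation}

\emph{Step 1: the bulk spreads with positive probability.}
By Lemma~\ref{lem:collapse} and symmetry, there is $c_1>0$ such that the event
\[
\mathcal E=\big\{\av{|\nu\cdot Y_1|}\geq c_1,\ \av{|Y_1|\,\nu\cdot\xi_1}\geq0\big\}
\]
has probability at least $1/4$. On $\mathcal G$, \eqref{eq:flat} and the identity
$\av{w(X_k)Y_k}=0$ give
\[
|\av{X_k}-m_k|=|\av{Y_k}|\leq\varepsilon r_k,\qquad
-h^i_k\,\nu\cdot Y^i_k\geq(\nu\cdot Y^i_k)_--\varepsilon|Y^i_k| .
\]
Also $2\av{(\nu\cdot Y_1)_-}=\av{|\nu\cdot Y_1|}-\nu\cdot\av{Y_1}$. Therefore, on
$\mathcal E\cap\mathcal G\cap\{r_1,r_2<M\}$,
\[
\nu\cdot(m_2-m_1)\geq\tfrac12\hl c_1-C\varepsilon M\geq\tfrac14\hl c_1 ,
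\]
provided $\varepsilon$ is small. Call a time $k$ \emph{spread} if at least $N/4$
particles have $|Y^i_k|\geq\eta$. For a small constant $\eta>0$,
\eqref{eq:shift} shows that time $1$ or time $2$ is spread on this event.

\emph{Step 2: a spread swarm expands with high probability.}
Let $\mathcal Z$ be the event that time $1$ or $2$ is spread and that $r_k<M$ for
all $k\leq n$. We show that, for a suitable $n$, $\PP(\mathcal Z)\to0$ as
$N\to\infty$.

With $\xi$ a standard normal variable, put
\[
c_2=\min\{1,\E(\hs\xi-1-\hl)_+\},\qquad
\Phi(y)=(\nu\cdot y)_++\tfrac{c_2}4|y|,\qquad\beta=\tfrac{c_2}8 ,
\]
and require $\varepsilon\leq c_2/4$. If all particles lie in $\mathcal U$ at time
$k$, then
\begin{equation}\label{eq:onestep}
\E[\Phi(X^i_{k+1}-m_k)\mid\F_k]\geq\Phi(Y^i_k)+\tfrac{c_2}2|Y^i_k|
\geq(1+2\beta)\Phi(Y^i_k).
\end{equation}
To see this, write $y=Y^i_k$. If $\nu\cdot y>\varepsilon|y|$, there is no drift.
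The expected norm then does not decrease, and the expected positive part
increases by $\E(\hs|y|\xi-\nu\cdot y)_+\geq c_2|y|$. Otherwise
$\Phi(y)\leq c_2|y|/2$, while the expected positive part after the step is at
least $c_2|y|$.

Define $\Lambda^i_k=\Phi(X^i_{k+1}-m_k)/\Phi(Y^i_k)$, except that
$\Lambda^i_k=1+2\beta$ if $Y^i_k=0$ or if some particle is outside $\mathcal U$ at
time $k$. Given $\F_k$, these variables are independent, with means at least
$1+2\beta$ and second moments at most $C$. Averaging \eqref{eq:shift} shows that
$|m_{k+1}-m_k|\leq CM$ on $\mathcal Z\cap\mathcal G$. As $\Phi$ is Lipschitz, on
this event
\begin{equation}\label{eq:recursion}
\Phi(Y^i_{k+1})\geq\Phi(X^i_{k+1}-m_k)-C_2\geq\Lambda^i_k\Phi(Y^i_k)-C_2 ,
\end{equation}
with $C_2$ independent of $n$. Put $K=(C_2+1)/\beta$.

Fix $j\in\{1,2\}$ and condition on $\F_j$, with time $j$ spread. Let $\mathcal I$
be the set of indices with $\Phi(X^i_{j+1}-m_j)\geq K+C_2$. The particles with
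$|Y^i_j|\geq\eta$ belong to $\mathcal I$ independently, each with probability at
least some $p>0$. Thus $|\mathcal I|\geq pN/8$, except with probability $O(1/N)$.
For $i\in\mathcal I$ define
\[
\zeta^i_{j+1}=K,\qquad\zeta^i_{k+1}=(\Lambda^i_k\zeta^i_k-C_2)_+ ,
\]
and let $\bar\zeta_k$ be the average over $\mathcal I$. Given $\F_{j+1}$, the
second moments of the $\zeta^i_k$ are at most $C^nK^2$. By Chebyshev's
inequality, outside an event of probability at most $C_n/N$,
\[
\bar\zeta_{k+1}\geq(1+2\beta)\bar\zeta_k-1-C_2\qquad(j<k<n).
\]
By induction, $\bar\zeta_n\geq(1+\beta)^{n-3}K$. On $\mathcal Z\cap\mathcal G$,
\eqref{eq:recursion} gives $\Phi(Y^i_k)\geq\zeta^i_k$. Hence, outside the
exceptional events,
\[
2M>2r_n\geq\tfrac p8(1+\beta)^{n-3}K .
\]
Fix $n\geq3$ so large that this is impossible. Then $\PP(\mathcal Z)\to0$.

\emph{Step 3: the stopping time.}
Stop at the first $k\geq1$ with $r_k\geq M$. Stop at time $2$ at the latest if
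neither time $1$ nor time $2$ is spread, and at time $n$ at the latest in any case.
This defines $\vartheta$. By Step 1, $r_\vartheta\geq M$ on
$(\mathcal E\cap\mathcal G)\setminus\mathcal Z$, an event of probability at least
$1/5$ for large $N$. If $r_\vartheta<M$, then $\vartheta=2$ or $\mathcal Z$ occurs.
By Lemma~\ref{lem:collapse},
\[
\E\log\min\{r_\vartheta,M\}\geq\tfrac15\log M-2C_0-nC_0\PP(\mathcal Z)^{1/2}.
\]
The right side is at least one for large $N$.
\end{proof}

\begin{lemma}[Flat configurations do not persist]\label{lem:density}
Let $N\geq N_0$ and $r_0>0$. Let $\mathcal H$ be a Borel set of configurations,
each of which satisfies the hypothesis of Lemma~\ref{lem:block}. Almost surely on
$\{\sup_kr_k<\infty\}$, the times $k$ with $X_k\notin\mathcal H$ have positive
lower density.
\end{lemma}

\begin{proof}
Divide time into successive blocks. A block starting in $\mathcal H$ has the
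length $\vartheta$ constructed above, and any other block has length one. Let
$\Delta_j$ be the increment of $\log r$ over block $j$, truncated from above at
$\log M$. Its conditional mean is at least $1$ for blocks of the first kind and at
least $-C_0$ for the others. Its second moment is bounded, by
Lemma~\ref{lem:collapse}.

Let $J'$ be the number of blocks of the second kind among the first $J$. The strong
law for martingales gives $\sum_{j\leq J}\Delta_j\geq J-(1+C_0)J'-o(J)$. If $r_k$
is bounded, the left side is bounded above, so $J'\geq J/(1+C_0)-o(J)$. The first
$J$ blocks end by time $nJ$, which proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

\begin{proof}[Proof of \textup{(i)}]
Let $\mathcal H$ consist of the configurations with $r>0$ for which
$B_{r/\delta_N}(m)$ is contained in a ball with rational center and radius on which
$f$ is $\varepsilon$-flat. Every point with $\nabla f\neq0$ lies in the interior of
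such a ball. If the particles converge to that point, then $r_k\to0$ and
$X_k\in\mathcal H$ for all large $k$. By Lemma~\ref{lem:density}, this has
probability zero.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Assumption~\ref{ass:main} remains true when $g_0$ is decreased, so we first let
$g_0$ be finite.

\emph{Step 1: convergence from a small value of $G$.}
On $\{G_k<g_0/2\}$, Taylor's formula and \eqref{eq:diss} for the empirical measure
give
\begin{equation}\label{eq:super}
\E[G_{k+1}\mid\F_k]\leq G_k-c_3V_k,\qquad
c_3=\tfrac14\hl-\tfrac\kappa2(\hl^2+d\hs^2)>0 .
\end{equation}
Let $\mathcal H=\{G<g_0/2,\ 0<V\leq\delta G\}$, where $\delta>0$ is small depending
on $N$, $\alpha$ and the data. On $\mathcal H$ we have
$|g(m)-G|\leq C\sqrt\delta\,G$, so $|\nabla g(m)|\geq c\sqrt G$. The ball
$B_{r/\delta_N}(m)$ has radius at most $\sqrt{\delta G}/\delta_N$. For small
$\delta$, it lies in $\{g<g_0\}$, and on it
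$|\nabla g-\nabla g(m)|\leq\varepsilon|\nabla g(m)|$. By \eqref{eq:order} and the
uniform continuity of $f$ on $\{g\leq g_0\}$, the function $f$ is
$\varepsilon$-flat on this ball. So Lemma~\ref{lem:density} applies to
$\mathcal H$.

Fix $k_0$, and let $\mathcal T$ be the first $k\geq k_0$ with $G_k\geq g_0/2$. Let
$n_k$ count the times $j\in[k_0,k\wedge\mathcal T)$ with $V_j>\delta G_j$. By
\eqref{eq:super}, both $G_{k\wedge\mathcal T}$ and
$(1-c_3\delta)^{-n_k}G_{k\wedge\mathcal T}$ are nonnegative supermartingales,
conditionally on $\F_{k_0}$. The second is therefore bounded almost surely. On
$\{\mathcal T=\infty,\ r_0>0\}$ the sequence $r_k$ is bounded, so
$\liminf n_k/k>0$ by Lemma~\ref{lem:density}. Hence $G_k$ decays exponentially and
$\mathcal C$ occurs. The maximal inequality for the first supermartingale now gives
\begin{equation}\label{eq:failure}
1-\PP(\mathcal C)\leq\PP(r_0=0)+\E\min\{1,2G_{k_0}/g_0\}.
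\end{equation}
If Assumption~\ref{ass:main} holds with $g_0=\infty$, take $k_0=0$ and let the
finite value of $g_0$ in \eqref{eq:failure} tend to infinity. This proves the last
assertion of (ii).

\emph{Step 2: the consensus point approaches the minimizer.}
Consider any sequence of parameters with $N\to\infty$ and $\alpha\to\infty$. We
claim that, for each fixed $k$, the variables $\av{|X_k|^2}$, $|m_k|$ and $1/r_k$
are asymptotically bounded in probability, and that $m_k\to0$ in probability if
$k\geq1$.

For $k=0$ this follows from the law of large numbers, from \eqref{eq:laplace} with
$B^0$, and from $2r_0\geq N^{-2}\sum_{i,j}|X^i_0-X^j_0|$. Assume the claim at time
$k$. By \eqref{eq:alg} and Lemma~\ref{lem:collapse}, the bounds on
$\av{|X_{k+1}|^2}$ and $1/r_{k+1}$ follow. Now restrict to an event on which the
three variables at time $k$ are at most a given number. By the Paley--Zygmund and
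Markov inequalities for the empirical measure, a fixed fraction of the particles
have $|Y^i_k|$ in a fixed compact subset of $(0,\infty)$. Given $\F_k$, they land
in any prescribed ball $B$ independently, with probabilities bounded below. So,
with conditional probability tending to one, a fixed fraction of the particles lie
in $B$ at time $k+1$. Applying \eqref{eq:laplace} with arbitrarily small $\varrho$
gives $m_{k+1}\to0$ in probability.

\emph{Step 3: contraction.}
Suppose that $|m_k|\leq\varrho$, where $\kappa\varrho^2<2g_0$. Particles with
$h^i_k=0$ then satisfy $|X^i_k|\leq\sqrt\kappa\varrho$. Since $c_3>0$ implies
$(1-\hl)^2+d\hs^2<1$, there is $q<1$ with
\[
\E[\av{|X_{k+1}|^2}\mid\F_k]\leq q\av{|X_k|^2}+C\varrho^2 .
\]
Let $E$ be the event that $\av{|X_1|^2}\leq K$ and that $|m_k|\leq\varrho$ for
$1\leq k<k_0$. Then $\E[G_{k_0}\one_E]\leq C(q^{k_0-1}K+\varrho^2)$. By Step 2,
$\limsup\PP(E^c)$ is as small as we wish when $K$ is large, whatever $k_0$ and
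$\varrho$ are. Choose $K$, then $k_0$ large and $\varrho$ small. By
\eqref{eq:failure}, $\PP(\mathcal C)\to1$ along the sequence. As the sequence was
arbitrary, (ii) follows.
\end{proof}

\appendix

\section{Existence and the mollified switch}\label{app:existence}

Fix $\alpha\geq\alpha_0$, and let $\Pi$ be the projection onto the closed ball of
radius $R_*+1$ centered at $0$, with $R_*$ from Proposition~\ref{prop:entry}.
Consider processes with initial law $\rho_0$ satisfying
\begin{equation}\label{eq:approx}
\begin{gathered}
\dd X^n_t=-h^n_tY^n_t\dd t+\sigma|Y^n_t|\dd W_t,\qquad
Y^n_t=X^n_{s_n(t)}-m_n(t),\\
m_n(t)=\Pi\,\mathfrak m\big(\operatorname{Law}X^n_{s_n(t)}\big),\qquad
h^n_t=H_n\big(f(X^n_{s_n(t)})-f(m_n(t))\big).
\end{gathered}
\end{equation}
Here either $s_n(t)=\lfloor nt\rfloor/n$ or $s_n(t)=t$. The functions
$H_n:\R\to[0,1]$ converge to $H$ uniformly outside each neighborhood of zero.

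\begin{lemma}[Compactness]\label{lem:compact}
A subsequence of $(X^n)$ converges in law to a global solution of \eqref{eq:cbo}.
Along it, $\E g(X^n_t)\to\E g(X_t)$ for every $t$.
\end{lemma}

\begin{proof}
The coefficients in \eqref{eq:approx} grow linearly, uniformly in $n$. The
Burkholder--Davis--Gundy inequality and Gronwall's lemma give, for $s,t\leq T$,
\[
\E\big[|X^n_t-X^n_s|^4\,\big|\,X^n_0\big]\leq C_{T,R_*}(1+|X^n_0|^4)|t-s|^2 .
\]
Since $\rho_0$ has a finite second moment, the processes $X^n$ are tight, and the
variables $|X^n_t|^2$, $t\leq T$, are uniformly integrable. The processes
$I^n_t=\int_0^th^n_s\dd s$ are $1$-Lipschitz. After passing to a subsequence and
using Skorokhod's representation, $(X^n,I^n)\to(X,I)$ locally uniformly, almost
surely.

Uniform integrability gives $\E g(X^n_t)\to\E g(X_t)$. As $w$ is bounded,
continuous and positive, it also gives $m_n(t)\to m(t):=\Pi\,\mathfrak m(\rho_t)$
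for every $t$, and $t\mapsto\mathfrak m(\rho_t)$ is continuous. Let $h\in[0,1]$ be
a progressively measurable version of $I'$. Pathwise, $h^n\to h$ weakly and
$Y^n\to Y=X-m$ strongly in $L^2(0,T)$. Wherever $f(X_t)\neq f(m(t))$, continuity
of $f$ gives $h^n_t\to H(f(X_t)-f(m(t)))$. So $h$ has the values required in
Definition~\ref{def:solution}.

The processes $M^n=X^n-X^n_0+\int h^nY^n\dd t$ and
$M^n\otimes M^n-\sigma^2(\int|Y^n|^2\dd t)\,\mathrm{Id}$ are continuous local
martingales. This property passes to limits in law, for the filtration generated
by $(X,I)$ \cite[Section~IX.1]{JS}. The representation theorem for continuous local
martingales then gives \eqref{eq:sde} on an extension of the space.

Finally, $|\mathfrak m(\rho_0)|\leq R_*$. If $|\mathfrak m(\rho_t)|$ reached
$R_*+1$ at a first time $T'$, then $X$ would be a solution on $[0,T']$,
contradicting Proposition~\ref{prop:entry}. So the projection is never active.
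\end{proof}

\begin{proposition}[Global existence]\label{prop:existence}
For every $\alpha\geq\alpha_0$ there is a global solution with initial law
$\rho_0$.
\end{proposition}

\begin{proof}
With $H_n=H$ and $s_n(t)=\lfloor nt\rfloor/n$, the system \eqref{eq:approx} is an
explicit recursion. Apply Lemma~\ref{lem:compact}.
\end{proof}

The same argument with $H_n=H^\varepsilon$ for all $n$ produces global solutions of
the mollified model.

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
Let $\varepsilon_n\downarrow0$, and let $G_n(t)=\int g\dd\rho^{\varepsilon_n}_t$.
The corresponding processes are relaxed solutions. By
Proposition~\ref{prop:entry}, they satisfy \eqref{eq:approx} with $s_n(t)=t$ and
$H_n=H^{\varepsilon_n}$. By \eqref{eq:lyap}, $G_n$ is nonincreasing after $T_*$.
Apply Lemma~\ref{lem:compact} to an arbitrary subsequence, and
Theorem~\ref{thm:main} to its limit. For each $T\geq T_*$ this gives
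\[
\limsup_{n\to\infty}\ \sup_{t\geq T}G_n(t)=\limsup_{n\to\infty}G_n(T)
\leq C'e^{-cT},
\]
with $C'$ independent of $T$. Let $T\to\infty$.
\end{proof}

\section{Obstructions without the switch and in dimension one}\label{app:sharp}

In this appendix $f(v)=|v|^2/2$ and $\lambda=1$. The first statement is the
small-variance mechanism of \cite{CCTT}, recorded here for comparison.

\begin{proposition}[The switch is needed]
Let $H\equiv1$, $d\sigma^2<2$, $\alpha\geq0$ and $x\neq0$. If $\rho_0$ has mean $x$
and sufficiently small variance, then $|\bar x(t)|\geq|x|/2$ for all $t$.
\end{proposition}

\begin{proof}
The weight $w$ is positive and Lipschitz, and
\[
m-\bar x=\frac{\E[(w(X)-w(\bar x))(X-\bar x)]}{\E w(X)} .
\]
So $|m-\bar x|\leq C_{\alpha,x}\Sigma$ as long as $|\bar x-x|\leq|x|/2$ and $\Sigma$
is small. Moreover $\bar x'=m-\bar x$ and
$\Sigma'=-(2-d\sigma^2)\Sigma+d\sigma^2|m-\bar x|^2$. If $\Sigma(0)$ is small, a
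continuity argument shows that $\Sigma$ decays exponentially and that
$|\bar x(t)-x|\leq C_{\alpha,x}\Sigma(0)<|x|/2$ for all $t$.
\end{proof}

\begin{proposition}[Failure in dimension one]
Let $d=1$, $\alpha=0$, $\sigma>0$ and $H=\one_{[0,\infty)}$. Let $\rho_0$ have mean
$1$ and support in $[1-\varepsilon,1+\varepsilon]$. If $\varepsilon$ is small, every
solution satisfies $m(t)\geq1/2$ for all $t$.
\end{proposition}

\begin{proof}
Here $m=\E X$. With $U=m-X$, we have $m'=-\E[(1-h)U]$. As long as $m>0$, the
inequality $h<1$ implies $0\leq U\leq2m$. Thus $m$ is nonincreasing and
$|m'|\leq\sqrt2\,\E U_+^{1/2}$.

Let $\mathcal M$ be the stochastic exponential of $-\sigma\int\sign(U)\dd W$, with
the convention $\sign0=1$. Since $\dd U=(m'-hU)\dd t-\sigma|U|\dd W$, the process
$U_t\exp(\int_0^th\dd s)/\mathcal M_t$ is nonincreasing. Hence
$(U_t)_+\leq\varepsilon\mathcal M_t$. As $\E\mathcal M_t^{1/2}=e^{-\sigma^2t/8}$,
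we obtain $|m'|\leq\sqrt{2\varepsilon}\,e^{-\sigma^2t/8}$. The total displacement of
$m$ is at most $8\sqrt{2\varepsilon}/\sigma^2$, which is less than $1/2$ for small
$\varepsilon$.
\end{proof}

\end{document}
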